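# Bogoliubov modes of Bose gases with internal degrees of freedom in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density and spin modes of a Bose gas with internal degrees of freedom are derived from the many-body Hamiltonian, with the thermodynamic limit taken before the limit of weak coupling. The spin, the dimension, the Zeeman terms and the stable spin dependence of the short-range interaction are arbitrary. We prove that all dynamic structure factors of the exact ground state converge to sharp Bogoliubov lines, with Bogoliubov's weights, around the mean-field minimizers of least zero-point energy. Neither condensation nor nondegeneracy is assumed. For spin 1 this establishes the modes of Ohmi and Machida throughout their stability region. For nematic spin 2 it decides which of a continuum of mean-field spectra occurs.

---

Optical traps leave the hyperfine spin of an atom free [1]. The collective modes of such gases are usually interpreted through the extension of Bogoliubov theory due to Ohmi and Machida [2] and Ho [3,4]. That theory replaces the field operator by a classical spinor and linearizes about a uniform state of lowest energy. Neither step is controlled in a large system. The true ground state can be a spin singlet [5], the classical minimizers form a continuum, and for spin 2 they need not share the same frequencies [6].

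Rigorous results on Bogoliubov's spectrum restrict the volume. They cover the mean-field regime [7,8] and the Gross–Pitaevskii regime and somewhat beyond [9]. The closest is that of Dereziński and Napiórkowski [10], who treat the spinless version of the scaling used below when $L^{2d+2}\le cN$. Nam and Seiringer [11] allow degenerate minimizers, but determine the whole low-lying spectrum only when there are finitely many nondegenerate ones. In the thermodynamic limit the energy is known [12], also for two species [13], and so are condensation and the momentum distribution of the dilute spinless gas [14]. The dispersion relation there has been treated perturbatively [15]. With spin exchange, the mean-field equation has been derived at fixed volume [16]. We know of no derivation of the spin modes from the many-body problem in infinite volume.

This paper has three aims: (1) to find the energy and local order parameter of the exact ground state for any internal space, uniformly in the volume, (2) to prove that the Bogoliubov modes carry all of its spectral weight, and (3) to work out the consequences for spins 1 and 2. We borrow sliding localization and localization in the number of excitations [8,17], upper symbols [18], and the idea of a limiting algebra of fluctuations [19].

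Consider bosons with internal space $\mathbb C^D$ on a $d$-dimensional torus of side $L$. With $\hbar=2m=1$, the Hamiltonian on Fock space is

$$H=\sum_j(-\Delta_j+h_j)+\frac1\rho\sum_{i<j}v(x_i-x_j)\,G_{ij}.\tag{1}$$

The Hermitian matrix $h$ contains the Zeeman terms and the chemical potential, and has a negative eigenvalue. The Hermitian matrix $G$ on $\mathbb C^D\otimes\mathbb C^D$ commutes with exchange and is stable:

$$\langle p\otimes q,G\,p\otimes q\rangle\ge g_*|p|^2|q|^2,\qquad g_*>0.\tag{2}$$

The profile is $v(x)=R^{-d}v_1(x/R)$. Here $v_1\ge0$ is continuous, even and supported in the unit ball, with $v_1(0)>0$ and $\int v_1=1$. The large parameter $\rho$ is of the order of the number of atoms in a healing volume. We write $\hat f(k)=\int fe^{-ikx}$, and $dk$ includes the factor $(2\pi)^{-d}$.

A uniform classical field $\sqrt\rho\,\zeta$ has energy density $\rho U(\zeta)$, where

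$$U(\zeta)=\langle\zeta,h\zeta\rangle+\tfrac12\langle\zeta\otimes\zeta,G\,\zeta\otimes\zeta\rangle .\tag{3}$$

Let $U_0<0$ be the minimum of $U$ and $\mathcal M$ the compact set of minimizers. The Hessian of the Hartree functional at $\zeta\in\mathcal M$ is

$$M_\zeta(k)=\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix},\qquad B_{\alpha\beta}=\hat v(k)\langle e_\alpha\otimes e_\beta,G\,\zeta\otimes\zeta\rangle,\tag{4}$$

$$\langle p,Aq\rangle=\langle p,(k^2+h)q\rangle+\langle p\otimes\zeta,G\,q\otimes\zeta\rangle+\hat v(k)\langle p\otimes\zeta,G\,\zeta\otimes q\rangle .$$

Since $M_\zeta(0)\ge0$ and $|1-\hat v|\le R^2k^2/2$, we have $M_\zeta(k)\ge k^2/2$ for small $R$. With $\sigma=\mathrm{diag}(1,-1)$ in block form, Bogoliubov diagonalization gives

$$\sigma M_\zeta(k)w_j=\omega_jw_j,\qquad w_i^*\sigma w_j=\delta_{ij},\qquad\omega_j>0\quad(j=1,\dots,D).\tag{5}$$

The Bogoliubov vacuum has covariance $\Sigma_\zeta(k)=\sum_jw_jw_j^*$ and energy density

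$$e_B(\zeta)=\frac12\int\Big(\sum_j\omega_j-\operatorname{tr}A\Big)dk .\tag{6}$$

The integrand is $O(\hat v^2/k^2)$ at large $k$. Let $e_*$ be the minimum of $e_B$ on $\mathcal M$, and $\mathcal M_*$ the set where it is attained.

For an eigenstate $\Psi$ of energy $E$ and any $D\times D$ matrix $T$, the dynamic structure factor is the measure

$$S^T=\frac1{\rho L^{2d}}\sum_{k\ne0}\sum_\lambda\Big|\Big\langle\lambda\Big|\sum_je^{ikx_j}T_j\Big|\Psi\Big\rangle\Big|^2\delta_{(k,\,E_\lambda-E)},\tag{7}$$

where $\lambda$ runs over an eigenbasis of $H$. Put $t_T(\zeta)=(T\zeta,\overline{T^*\zeta})\in\mathbb C^{2D}$.

**Theorem.** *There is $R_0=R_0(d,h,G,v_1)>0$ such that the following holds for $R\le R_0$. Let $\rho_n\to\infty$ and $L_n\to\infty$ at arbitrary relative rates. Let $\Psi_n$ be normalized eigenvectors of $H$, of the particle number and of the momentum, with $E_n=\inf\operatorname{spec}H+o(L_n^d)$. Then*

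$$E_n/L_n^d-\rho_nU_0\to e_* .\tag{8}$$

*Every subsequence has a further subsequence, and a probability measure $\mu$ on $\mathcal M_*$, such that for all $T$*

$$\int\varphi\,dS^T_n\to\int d\mu(\zeta)\int dk\sum_j|w_j^*t_T(\zeta)|^2\,\varphi\big(k,\omega_j(\zeta,k)\big).\tag{9}$$

*Here $\varphi(k,\omega)$ is any bounded continuous function that vanishes for $k$ outside a compact subset of $\mathbb R^d\setminus\{0\}$. The same conclusions hold for ground states with fixed particle number $\rho_nL_n^d$ and definite momentum, if $\mathcal M_*$ contains a unit vector and $\rho_n/L_n^d\to0$.*

In particular $L\to\infty$ may be taken first. The measure $\mu$ is the distribution of the local order parameter.

We begin the proof with the ground state energy. For a cube $X$, let $N_X$ be the number of particles in $X$, $N_X^+$ the number in modes of mean zero on $X$, and $K_X=\int_X\nabla a^*\cdot\nabla a$. These operators commute, and $K_X\ge(\pi/\text{side})^2N_X^+$. Call a field operator in a mean-zero mode an *excited leg*. Suppose a normal-ordered $r$-body operator $O$ with bounded kernel $o$ has $l$ excited legs, its other legs being constant modes. The Schwarz inequality gives

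$$\|O\psi\|\le C\|o\|\,\big\|(N_X+1)^{r-l/2}(N_X^++1)^{l/2}\psi\big\| .\tag{10}$$

Let $b$ be the cube of side $2R$ centered at the origin. The function $\theta(x)=|b\cap(b+x)|/|b|$ is at least $2^{-d}$ on the support of $v$. For $x,y\in b$ put

$$v_b(x,y)=\frac{v(x-y)}{\theta(x-y)},\qquad m(x)=\frac1{|b|}\int_bv_b(x,y)\,dy ,$$

and extend both by zero. Then $\int m=1$. The operator

$$H_b=K_b+|b|\sum_jm(x_j)h_j+\frac1\rho\sum_{i<j}v_b(x_i,x_j)G_{ij}-\rho U_0|b|\tag{11}$$

satisfies $H-\rho U_0L^d=|b|^{-1}\int H_{b+y}\,dy$ exactly. Hence $E/L^d-\rho U_0=\langle H_b\rangle/|b|$ in a momentum eigenstate.

There are $c>0$ and $n_0$, independent of $R$ by scaling, such that

$$\sum_{i<j}v_b(x_i,x_j)G_{ij}\ge cN_b^2/|b|\quad\text{for }N_b\ge n_0 .\tag{12}$$

To see this we use Størmer's theorem [20]: a symmetric state on the infinite tensor power of a unital $C^*$-algebra is a mixture of product states. Apply it to the continuous $D\times D$ matrix functions on $b$. If (12) failed, some product state would give $v_bG$ a nonpositive expectation. By (2) that expectation is at least $g_*\iint v_b\,d\pi\,d\pi$ for a probability measure $\pi$. This is positive, because $v_b\ge0$ is bounded below near the diagonal.

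Let $1_\le$ be the projection on $N_b\le\beta\rho|b|$, and $1_>$ its complement. By (12) we can fix $\beta$, independently of $R$, so that for large $\rho$

$$1_>H_b\ge1_>\big(K_b+c'N_b^2/(\rho|b|)\big).\tag{13}$$

For real $\eta$ with $\int\eta=1$ write $z_\eta=\rho^{-1/2}\int\eta\,a$, and split

$$H_b=\tfrac14K_b+H'+H'',\qquad H''=\rho|b|:\!U(z_m)-U_0\!:\;.\tag{14}$$

The upper symbol of $:\!U(z_\eta)\!:$ is $e^{-\epsilon\partial\cdot\bar\partial}U$, with $\epsilon=\|\eta\|_2^2/\rho$. It differs from $U$ by at most $C\epsilon(1+|\zeta|^2)\le C'\epsilon(1+U-U_0)$. For large $\rho$ this gives

$$\rho:\!U(z_\eta)-U_0\!:\ \ge-C\|\eta\|_2^2 .\tag{15}$$

The weight $m$ was chosen so that the symbols of $H_b-K_b$ and $H''$ agree to first order around every constant field. Thus each term of $H'-\frac34K_b$ has at least two excited legs. By (10), on the range of $1_\le$ it is bounded by $C_1(N_b^++1)$, with $C_1$ independent of $R$. We choose $R_0$ so small that the kinetic gap $(\pi/2R)^2$ dominates these terms. Then $1_\le H'\ge-C_1$, and the classical quadratic part of $H'$ at each $\zeta\in\mathcal M$ is nonnegative. From now on $R$ is fixed. We have shown that

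$$H_b\ge\tfrac14K_b+c\,1_>N_b^2/\rho-C .\tag{16}$$

For the upper bound, fix $\zeta\in\mathcal M_*$. Take the quasi-free state with mean $\sqrt{\rho_0}\,\zeta$, where $\rho_0=\rho+O(1)$. Let it have covariance $\Sigma_\zeta(k)$ for $\delta<|k|<1/\delta$ and be the vacuum in the other modes. By Wick's rule and $U'(\zeta)=0$, its energy density is $\rho U_0$, plus the Riemann sum of (6) over this shell, plus $O_\delta(1/\rho)$. Letting $\delta\to0$ after $n\to\infty$ gives

$$\limsup\,(E_n/L_n^d-\rho_nU_0)\le e_* .\tag{17}$$

The bound also holds at fixed $N=\rho L^d$. Let $E(N)$ be the lowest energy with $N$ particles, and write $H=K+h_{\rm tot}+V$. Averaging over the removal of one particle gives

$$E(N)\ge E(N-1)+N^{-1}\langle K+h_{\rm tot}+2V\rangle\ge E(N-1)-C,$$

since (12) implies $V\ge-CN/\rho$. Take $|\zeta|=1$, and tune $\rho_0$ so that the trial state has mean particle number $N+\Delta$, with $\sqrt{\rho L^d}\ll\Delta\ll L^d$. Its number variance is $O(\rho L^d)$, so sectors with fewer than $N$ particles have vanishing weight. By (16) their energy is at least $\rho U_0L^d-CL^d$. On the other sectors use $E(N')\ge E(N)-C(N'-N)$. This gives (17). Nothing else about $E_n$ is used below.

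Equations (13)–(17) now yield

$$\langle K_b\rangle+\rho^{-1}\langle1_>N_b^2\rangle+\langle1_\le H''\rangle\le C .\tag{18}$$

These bounds permit rare large fluctuations, such as defects of the spin texture, to carry a finite part of the energy. To exclude them, we separate them from the regular fluctuations in the limit.

Pass to a subsequence on which all moments of $z_m,z_m^*$ in $1_\le\Psi_n$ converge. Let $\lim$ denote the limit along a free ultrafilter on it. The bounded sequences $(\psi_n)$, with inner product $\lim\langle\psi_n,\psi_n'\rangle$ and modulo null sequences, form a Hilbert space $\mathcal K$. We write $[\psi_n]$ for a class, and $\Omega=[\Psi_n]$. Uniformly bounded operators act on $\mathcal K$.

Put $\Theta_{X,\nu}=1(N_X^+\le\nu)$. Call $\xi\in\mathcal K$ *regular* if, for all cubes $X$ containing some compact set,

$$\Theta_{X,\nu}\xi\to\xi\quad(\nu\to\infty),\qquad 1(N_X>\beta'\rho|X|)\,\xi=0\quad\text{for all }\beta'>2^d\beta .$$

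By (18), $\Omega$ is regular, as one sees by covering $X$ with translates of $b$.

On regular vectors $z_\eta$ and $z_\eta^*$ are bounded, and they preserve regularity. Their commutators vanish. They do not depend on $\eta$, because the difference of two of them is $\rho^{-1/2}$ times an excited leg. They therefore define commuting normal operators $\zeta=(\zeta_\alpha)$. By (10), we obtain the following rule.

**(R)** On regular vectors, $\rho^{-r}$ times a local $r$-body operator with bounded kernel acts as its classical symbol at the constant field $\zeta$.

Let $\mu$ be the spectral measure of $\zeta$ in $\Omega$. It is fixed by the chosen moments, so it does not depend on the ultrafilter. By (18) and (R), it is supported in $\mathcal M$.

For compactly supported $f\in L^2$ with $\int f=0$, put $\Phi_\alpha(f)=\int fa_\alpha^*$ and $\Phi_{D+\alpha}(f)=\int fa_\alpha$. Define the regular vectors

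$$\xi_i(f)=\lim_{\nu\to\infty}\Phi_i(f)\,\Theta_{X,\nu}\Omega,\qquad X\supset\operatorname{supp}f .$$

The limit exists, with norm at most $C_X\|f\|_2$, because the increments are orthogonal and $\langle N_X^+\rangle\le C_X$. It is unchanged if $N_X^+$ is replaced by the number operator of any local space of mean-zero modes containing $f$ and $\bar f$. Indeed, the number operators of nested spaces commute, and $\Omega$ is regular.

Translations, with their phase on $\Psi_n$ removed, fix $\Omega$ and commute with $\zeta$. They act continuously on the vectors $\xi_i(f)$, with a generator $P$, and

$$\hat g(P)\xi_i(f)=\xi_i(f*g)=\hat f(P)\xi_i(g).$$

The spectral theorem thus gives a positive $2D\times2D$ matrix measure $\Sigma$ on $\mathcal M\times(\mathbb R^d\setminus0)$ such that

$$\langle\xi_i(f),p(\zeta)\xi_j(g)\rangle=\int p\,\overline{\hat f}\,\hat g\;d\Sigma_{ij}+(\text{term from }P=0).\tag{19}$$

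The last term is invariant under translations of $f$ or $g$, so it depends only on their first moments. Let $\tau$ exchange the two blocks. The commutation relations, applied to $\Theta_{X,\nu}\Omega$, give

$$\Sigma(\zeta,k)-\tau\Sigma(\zeta,-k)^{\mathsf T}\tau=\sigma\,d\mu\,dk .\tag{20}$$

Let $q_\zeta$ be a local Hermitian form in $(\psi,\bar\psi)$ that annihilates constants. Let $\hat q_\zeta(k)$ be its matrix on plane waves, and put $\Sigma^0=\mathrm{diag}(1,0)\,d\mu\,dk$. If $q$ has finite rank, (19) shows that the expectation of $\frac12:\!q_\zeta(a,a^*)\!:$ in $\Theta_{X,\nu}\Omega$ tends to

$$I(\hat q)=\tfrac12\int\operatorname{tr}\hat q\,d(\Sigma-\Sigma^0)\tag{21}$$

plus a term from $P=0$. That term is an average of $q$ over linear functions, so it is nonnegative if $q\ge0$. Applying this to finitely many Neumann modes of $X$ and using Parseval's identity, we find

$$\kappa_0:=I(k^2)=\int k^2\operatorname{tr}d\Sigma_{22}\ \le\ \kappa:=\lim\langle K_X\rangle/|X|,\tag{22}$$

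where $\Sigma_{22}$ is the lower diagonal block. Equality forces the $P=0$ term in (19) to vanish.

Formula (21) extends to bounded forms whose pair kernel is square integrable. To see this, truncate to finitely many Neumann modes. The error in the expectation is uniformly small by (18). The right side converges because $\kappa_0<\infty$ and, by (20) and positivity, $|\Sigma_{12}|^2\le C\operatorname{tr}\Sigma_{22}\,(\operatorname{tr}\Sigma_{22}+d\mu\,dk)$ in the sense of densities.

**Lemma.** *Let $\mathfrak h$ be a closed space of mean-zero modes on a cube, and let $\eta\perp\mathfrak h$. Let $J=J_0+J_2+J_3+J_4$ be a number-conserving operator on these modes. Suppose that $J_l$ has $l$ legs in $\mathfrak h$, and is $\rho^{1-l/2}$ times a normal-ordered polynomial in $z_\eta,z_\eta^*$ and those legs, with fixed bounded kernels. A positive multiple of the kinetic energy may be included in $J_2$. Suppose that the form $q_\zeta$ of $J_2$ is nonnegative for $\zeta\in\mathcal M$, and that $J\ge-C$ on the sectors with at most $C'\rho$ particles in these modes. If $\Psi_n'$ lies in those sectors and $[\Psi_n']=\Omega$, then*

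$$\lim\langle\Psi_n',J\Psi_n'\rangle\ge\lim\,(\inf\operatorname{spec}J_0)+I(\hat q).\tag{23}$$

*Proof.* Let $N'$ count the particles in $\mathfrak h$, and put $\Theta=1(N'\le\nu)$. Both $J_0$ and the kinetic energy commute with $\Theta$. The other terms change $N'$ by at most two and are bounded by $C(N'+1)$. Hence

$$\langle J\rangle\ge\langle\Theta J\Theta\rangle-C\|(1-\Theta)\Psi_n'\|^2-C\nu\,\|1(|N'-\nu|\le2)\Psi_n'\|^2 .$$

Take the limit in $n$, and then let $\nu\to\infty$. Both errors vanish, because $\sum_\nu\nu\|1(N'=\nu)\Omega\|^2<\infty$. At fixed $\nu$, $\Theta(J_3+J_4)\Theta$ is $O(\rho^{-1/2})$, and $z_\eta$ acts as $\zeta$. So (21) applies to $J_2$, and the kinetic energy of high modes can only raise the result. ∎

We use the Lemma twice. First take $J=H'$, $\eta=1_b/|b|$ and $\Psi'=1_\le\Psi$. Here $J_0=0$. Since $\iint v_b\,e^{ik(x-y)}=|b|\hat v(k)$, we get

$$\lim\langle1_\le H'\rangle\ge|b|\,I\big(M(k)-\tfrac14k^2-|\hat m(k)|^2M(0)\big).\tag{24}$$

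Next take $r$ disjoint translates $b+jy$. Let $J$ be the average of the corresponding operators $H''$, and $\eta$ the average of the translates $m_j$ of $m$. The differences $m_j-\eta$ span $\mathfrak h$, and the terms linear in them cancel. By (15), $J\ge-C$ and $J_0\ge-C/r$. Let $\Psi'$ be $\Psi$ projected by all $r$ translates of $1_\le$. Each translate of $H''$ commutes with these projections and is bounded below, so $\langle1_\le H''\rangle\ge\langle\Psi',J\Psi'\rangle-o(1)$. Therefore

$$\lim\langle1_\le H''\rangle\ge|b|\,I\Big(|\hat m|^2\Big(1-\Big|\frac1r\sum_{j=1}^re^{ijk\cdot y}\Big|^2\Big)M(0)\Big)-\frac Cr .\tag{25}$$

By Fubini's theorem, $y$ can be chosen so that $\{k\cdot y\in2\pi\mathbb Z\}$ is $\Sigma$-null. Let $r\to\infty$, using Fatou's lemma for $\Sigma$ and dominated convergence for $\Sigma^0$. The limit cancels the last term of (24). With (13) and (14) we obtain

$$\lim\frac{\langle H_b\rangle}{|b|}\ge I(M)+\tfrac14(\kappa-\kappa_0)+c\lim\rho^{-1}\langle1_>N_b^2\rangle .\tag{26}$$

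To evaluate $I(M)$, put $\tilde w_j=\tau\bar w_j$ and $M^-=\sum_j\omega_j\sigma\tilde w_j\tilde w_j^*\sigma\ge0$. Then $M=M^-+\tau(M^-)^{\mathsf T}\tau$ and $M^-\Sigma_\zeta=0$. By (20), the difference $\Delta\Sigma=\Sigma-\Sigma_\zeta\,d\mu\,dk$ obeys $\Delta\Sigma(k)=\tau\,\Delta\Sigma(-k)^{\mathsf T}\tau$. It follows that

$$I(M)=\int e_B\,d\mu+\int\operatorname{tr}M^-d\Sigma .\tag{27}$$

Comparison with (17) proves (8) and shows that $\mu$ is supported in $\mathcal M_*$. It also forces all the other nonnegative terms in (26) and (27) to vanish. In particular $\Delta\Sigma$ annihilates every $\sigma\tilde w_j$, and by its symmetry every $\sigma w_j$. Thus

$$\Sigma=\Sigma_\zeta\,d\mu\,dk,\qquad\kappa=\kappa_0,\qquad\lim\rho^{-1}\langle1_>N_b^2\rangle=0 .\tag{28}$$

The equality $\kappa=\kappa_0$ is what excludes the rare fluctuations. By the derivation of (22), it says that $\langle K_X\rangle$ is exhausted, up to an arbitrarily small error, by finitely many Neumann modes on the range of $\Theta_{X,\nu}$. That part of $K_X$ is bounded. Consequently $[\Phi_i(f)\Psi_n]=\xi_i(f)$. Moreover, for any cube $X$ of side at least $2R$,

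$$\lim\langle1_>K_X\rangle=\lim\frac{\langle1_>N_X^2\rangle}{\rho}=\lim\frac{\langle1_\le(N_X^++1)(K_X+1)\rangle}{\rho}=0 .\tag{29}$$

Here and below, $1_\le$ refers to $N_X\le\beta'\rho|X|$ with a fixed $\beta'>2^d\beta$.

We turn to the collective modes. Take $g,\eta\in C_c^\infty$ with $\int g=0$ and $\int\eta=1$. Define

$$Z=\rho^{-1/2}\sum_jg(x_j)T_j,\qquad\Gamma=\prod_s\Big(\rho^{-1}\sum_j\eta(x_j)T_j^{(s)}\Big),$$

with finitely many matrices $T^{(s)}$. By (R), $\Gamma$ acts as $p(\zeta)=\prod_s\langle\zeta,T^{(s)}\zeta\rangle$. Choose $\phi\in C_c^\infty$, $0\le\phi\le1$, equal to 1 within distance $R$ of both supports. Let $X\supset\operatorname{supp}\phi$. Put $\chi=\chi_0(\rho^{-1}\sum_j\phi(x_j))$, where $\chi_0\in C_c^\infty$ equals 1 near $[0,\beta'|X|]$.

Write $\xi(f)=\sum_i\xi_i(f_i)$ for $\mathbb C^{2D}$-valued $f$. We claim that $\Xi_n=\chi\Gamma Z\Psi_n$ satisfies

$$[\Xi_n]=p\,\xi(gt_T),\qquad[(H-E_n)\Xi_n]=p\,\xi(M\sigma\,gt_T),\tag{30}$$

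where $M$ acts as a Fourier multiplier.

The part of $Z$ without excited legs vanishes, since $\int g=0$. The part with one excited leg gives $\xi(gt_T)$. The remaining part, and the contribution of $1_>$, vanish by (10) and (29). This proves the first identity, and also $[Z\Psi_n]=\xi(gt_T)$.

For the second identity put $Y=\chi\Gamma Z$, so that $(H-E_n)\Xi_n=[H,Y]\Psi_n$. Using $|\nabla\phi|^2\le C\phi$, we have the pointwise bounds

$$\sum_j\|\nabla_jY\|^2\le C,\qquad\Big\|\sum_j\Delta_jY\Big\|\le\frac{CN_X}{\sqrt\rho},\qquad\|[h_{\rm tot}+V,Y]\|\le C\sqrt\rho .$$

Hence $\|1_>[H,Y]\Psi_n\|^2\le C\langle1_>(K_X+N_X^2/\rho)\rangle$, which vanishes by (29). On the range of $1_\le$ we have $\chi=1$. It remains to treat $\Gamma[H,Z]\Psi_n+[H,\Gamma]Z\Psi_n$ there.

The commutator $[H,Z]$ is a sum of one-body and two-body operators. If $\mathcal E$ is the Hartree functional and $\mathcal E'=\delta\mathcal E/\delta\bar\psi$, its normal symbol at $a=\sqrt\rho\,\psi$ is

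$$\sqrt\rho\int g\,\big(\langle\mathcal E'(\psi),T\psi\rangle-\langle\psi,T\mathcal E'(\psi)\rangle\big).\tag{31}$$

This vanishes on all constant fields, since $\int g=0$. At $\zeta\in\mathcal M$ we have $\mathcal E'(\zeta+u)=Au+B\bar u+O(u^2)$. The part with one excited leg therefore gives $\xi(M\sigma\,gt_T)$.

Terms with more excited legs have squared norm at most $C\rho^{-1}\langle1_\le(N_X^++1)(K_X+1)\rangle$, which vanishes by (29). For the potential terms this bound is (10). For the kinetic term, the compression $o$ of $[-\Delta,g]T$ to mean-zero modes satisfies $\|of\|\le C\|\nabla f\|$. The bound then follows from $d\Gamma(o)^*d\Gamma(o)\le N_X^+\,d\Gamma(o^*o)$, where $d\Gamma$ denotes second quantization.

Finally, $1_\le[H,\Gamma]Z\Psi_n$ tends to zero. By (R), $[h_{\rm tot}+V,\Gamma]$ acts as a symbol proportional to $U'(\zeta)$, which vanishes on $\mathcal M$. The symbol of $\sum_j\Delta_j\Gamma$ vanishes because $\int\Delta\eta=0$. The remaining term obeys

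$$\Big\|1_\le\sum_j\nabla_j\Gamma\cdot\nabla_jZ\Psi_n\Big\|^2\le\frac C\rho\int_X\|\nabla a_x1_\le Z\Psi_n\|^2dx\le\frac C\rho\langle1_\le(N_X^++1)(K_X+1)\rangle .$$

In the last step we commuted $\nabla a_x$ through $Z$ and applied (10) to $Z$. This proves (30).

Let $\mathcal G$ be the Hilbert space of functions $f(\zeta,k)\in\mathbb C^{2D}$ with $f(e^{i\alpha}\zeta,k)=e^{i\alpha\sigma}f(\zeta,k)$, and squared norm

$$\int\sum_j|w_j^*f|^2\,d\mu\,dk .$$

Since $w_j^*M\sigma f=\omega_jw_j^*f$, the operator $\hat\omega=M\sigma$ is self-adjoint on $\mathcal G$.

The span $\mathcal C$ of the functions $p\,\hat g\,t_T$ is a core for $\hat\omega$. Indeed, suppose $f$ is orthogonal to $(\hat\omega\mp i)\mathcal C$. The polynomials $p$ separate the gauge orbits, and $g$ can be the Laplacian of any test function. So, almost everywhere, the vector $w=\sum_j(\omega_j\pm i)(w_j^*f)w_j$ is orthogonal to every $t_T(\zeta)$. As $\zeta\ne0$, this forces $w\propto(\zeta,-\bar\zeta)$, and hence $w^*\sigma w=0$. But $w^*\sigma w=\sum_j(\omega_j^2+1)|w_j^*f|^2$, so $f=0$.

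By (28), $\xi$ embeds $\mathcal G$ isometrically in $\mathcal K$. By (30) and the core property, the resolvents $(H-E_n\mp i)^{-1}$ act on its image as $(\hat\omega\mp i)^{-1}$. The same then holds for all continuous functions vanishing at infinity. It extends to $e^{is(H-E_n)}$, because the limiting spectral measures have full mass. Applying this to $Z\Psi_n$ and its translates gives

$$\lim\int|\hat g|^2e^{i(s\omega-kx)}\,dS_n^T=\int d\mu\,dk\,|\hat g|^2\sum_j|w_j^*t_T|^2e^{i(s\omega_j-kx)} .$$

The right side does not depend on the ultrafilter, so this is an ordinary limit along the subsequence. Lévy's continuity theorem now gives (9), on choosing $\hat g\ne0$ on the $k$-support of $\varphi$. The proof of the Theorem is complete.

The core argument also shows that each branch has nonzero weight for some $T$. Thus for every $\zeta\in\operatorname{supp}\mu$, $k\ne0$ and $j$, there are exact eigenstates whose momentum and energy, relative to $\Psi_n$, converge to $(k,\omega_j(\zeta,k))$.

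We now apply the Theorem to spin 1. In the Cartesian basis, the model of [2] has

$$G=g_1+g_2|s\rangle\langle s|,\qquad s=\sum_\alpha e_\alpha\otimes e_\alpha,\qquad h=-\mu_0-\omega_LF_z,\quad\omega_L\ge0 .$$

Condition (2) is exactly the stability condition $g_1>0$, $g_1+g_2>0$. We choose $\mu_0$ so that $|\zeta|=1$ on $\mathcal M$. The identity $|\zeta\cdot\zeta|^2=|\zeta|^4-|\langle\zeta,\mathbf F\zeta\rangle|^2$ shows that $\mathcal M$ is a single symmetry orbit. The frequencies are therefore independent of $\mu$. Put $e_\pm=(1,\pm i,0)/\sqrt2$.

For $g_2\ge-\omega_L$ we have $\mu_0=g_1-\omega_L$ and $\zeta=e_+$. The matrices in (4) are diagonal in the basis $e_+,e_z,e_-$, and the three lines are

$$\omega=\sqrt{k^2(k^2+2g_1\hat v)},\qquad\omega=k^2+\omega_L,\qquad\omega=k^2+2\omega_L+g_2(1+\hat v).\tag{32}$$

For $g_2<-\omega_L$ we have $\mu_0=g_1+g_2$ and $\zeta=\zeta_+e_++\zeta_-e_-$, with $\zeta_\pm=[(1\pm\omega_L/|g_2|)/2]^{1/2}$. The $e_z$ component decouples, with

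$$\omega_\perp^2=(k^2+|g_2|)^2-\hat v^2(g_2^2-\omega_L^2).\tag{33}$$

Put $c=(\zeta_+,\zeta_-)$, $\tilde c=(\zeta_-,\zeta_+)$ and $u=(\zeta_-,-\zeta_+)$. The other two values of $\omega^2$ are the eigenvalues of $(A-B)(A+B)$, where

$$A-B=k^2+|g_2|(1-\hat v)uu^{\mathsf T},$$

$$A+B=k^2+|g_2|(1+\hat v)uu^{\mathsf T}+2\hat v\,(g_1cc^{\mathsf T}+g_2\tilde c\tilde c^{\mathsf T}).$$

In the contact limit $R\to0$, $\hat v\to1$, and these eigenvalues become

$$\omega_\pm^2=k^4+g_1k^2\pm k^2\sqrt{g_1^2+4g_2(g_1+g_2)(1-\omega_L^2/g_2^2)} .\tag{34}$$

In this limit (32)–(34) are Eqs. (10), (12) and (14)–(16) of [2], with the condensate density absorbed in the couplings. The critical field is included. At zero field and $g_2<0$, the limiting structure factors are

$$S^{1}=\frac{k^2}{\omega_d}\,\delta(\omega-\omega_d),\qquad\sum_aS^{F_a}=2\,\frac{k^2+|g_2|(1-\hat v)}{\omega_\perp}\,\delta(\omega-\omega_\perp),$$

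with $\omega_d^2=k^2[k^2+2(g_1+g_2)\hat v]$. These hold even when the finite-volume ground state is a singlet and breaks no symmetry.

For spin 2 the restriction to $\mathcal M_*$ matters. Identify the internal space with the traceless symmetric $3\times3$ matrices, and take

$$G=g_1+g_2|s\rangle\langle s|+g_3\,\mathbf F\cdot\mathbf F,\qquad h=-(g_1+g_2),$$

with $s$ formed from a real orthonormal basis. Assume $g_2<\min(0,4g_3)$, $g_1>|g_2|+4|g_3|$ and $\hat v\ge0$. Since $|\langle\zeta,\mathbf F\zeta\rangle|^2\le4(|\zeta|^4-|\zeta\cdot\zeta|^2)$, the set $\mathcal M$ consists, up to a phase, of all real unit matrices.

Let $q_1,q_2,q_3$ be the eigenvalues of such a matrix, and put $\gamma_1=2(q_2-q_3)^2$ and cyclically. Besides the phonon $\omega_d$, (4) gives four lines,

$$\omega(\gamma)^2=\big[k^2+|g_2|(1-\hat v)\big]\big[k^2+|g_2|(1+\hat v)+2g_3\hat v\gamma\big],\qquad\gamma=0,\gamma_1,\gamma_2,\gamma_3 .\tag{35}$$

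On $\mathcal M$ we have $\sum\gamma_a=6$ and $\sum\gamma_a^2=18$, while $\gamma_1\gamma_2\gamma_3$ ranges over $[0,4]$. The derivative of $\sum_a\omega(\gamma_a)$ with respect to this product is the second divided difference of $\omega'(\gamma)$. It has the sign of $\omega'''$, which is that of $g_3$ wherever $\hat v>0$. Also $\operatorname{tr}A$ is constant on $\mathcal M$.

The exact ground state therefore has the spectrum (35) with $(\gamma_a)=(0,3,3)$ for $g_3>0$, and with $(\gamma_a)=(1,1,4)$ for $g_3<0$. These are the uniaxial and square biaxial states, whose selection was predicted in [6].

The quantities (7) are those probed by Bragg and Raman spectroscopy, and (9) corresponds to a measurement with arbitrarily fine but fixed resolution. The result has three limitations. First, it concerns weak coupling, where $G$ enters in the Born approximation, so hard cores are not covered. Second, it gives no rate of convergence, and it does not exclude further states of vanishing spectral weight. Third, it keeps $k\ne0$ fixed and does not imply long-range order; indeed, it holds in one dimension as well.

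In conclusion, Bogoliubov theory with internal degrees of freedom gives the energy density and all dynamic structure factors of the infinite system exactly in the weak-coupling limit. The proof rests on matching the energy to Bogoliubov order. This identifies the local order parameter and its fluctuations, and also removes the rare large fluctuations that would prevent linearizing the dynamics. The same statement for the dilute gas, with channel scattering lengths in place of $G$, is not proved here.

---

[1] D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **80**, 2027 (1998).

[2] T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[3] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).

[4] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[5] H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).

[6] J. L. Song, G. W. Semenoff and F. Zhou, Phys. Rev. Lett. **98**, 160408 (2007); A. M. Turner, R. Barnett, E. Demler and A. Vishwanath, *ibid.* **98**, 190404 (2007).

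[7] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).

[8] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[9] C. Boccato, C. Brennecke, S. Cenatiempo and B. Schlein, Acta Math. **222**, 219 (2019); C. Brennecke, M. Caporaletti and B. Schlein, arXiv:2104.13003.

[10] J. Dereziński and M. Napiórkowski, arXiv:1305.3641.

[11] P. T. Nam and R. Seiringer, arXiv:1402.1153.

[12] A. Giuliani and R. Seiringer, J. Stat. Phys. **135**, 915 (2009); S. Fournais and J. P. Solovej, Ann. Math. **192**, 893 (2020); G. Basti *et al.*, arXiv:2609.25314.

[13] M. Olivieri, arXiv:2505.15976.

[14] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Quantum depletion and momentum distribution in the dilute hard-sphere Bose gas*, preprints (2026), github.com/openai/math.

[15] J. Dereziński and L. Pettinari, arXiv:2610.27810.

[16] A. Michelangeli and A. Olgiati, arXiv:1803.05410.

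[17] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988); E. H. Lieb and J. P. Solovej, *ibid.* **217**, 127 (2001).

[18] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).

[19] D. Goderis, A. Verbeure and P. Vets, Commun. Math. Phys. **128**, 533 (1990).

[20] E. Størmer, J. Funct. Anal. **3**, 48 (1969).
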